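\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fS}{\mathsf{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ot}{\otimes}
\newcommand{\TS}{T^{\fS}}
\newcommand{\smX}{X^{\circ}}

\title{A local proof of $K$-duality for stratified pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular manifolds, groupoids, bivariant $K$-theory,
Poincar\'e duality}

\begin{document}

\begin{abstract}
Debord and Lescure associated a groupoid $\TS X$ with every compact
stratified pseudomanifold $X$, and showed that $C^*(\TS X)$ and $C(X)$
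are Poincar\'e dual in $KK$-theory. We give a simpler proof of their
theorem. We first show that a $K$-homology class of a nuclear
$C(X)$-algebra defines a duality with $C(X)$ as soon as it is
invertible over small open sets. For $\TS X$, this local condition
comes down to the contractibility of $C_0([0,1[)$. No unfolding or
induction on the depth is needed, and the case of smooth manifolds is
proved along with the others.
\end{abstract}

\maketitle

\section*{Introduction}

For a closed manifold $M$, the algebras $C(M)$ and $C_0(T^*M)$ are dual
to each other in bivariant $K$-theory, by the work of G.~Kasparov
\cite{Ka} and of A.~Connes and G.~Skandalis \cite{CS}. C.~Debord and
J.-M.~Lescure found what should replace the tangent bundle in the
presence of singularities. With a compact stratified pseudomanifold $X$
they associate a Lie groupoid $\TS X$, a $K$-homology class $\delta_X$
of $C^*(\TS X)$, and from these a class $D_X$. The main theorem of
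\cite{DL} states that $D_X$ is a Poincar\'e duality between
$C^*(\TS X)$ and $C(X)$. Our purpose is to give a simpler proof of it.

In \cite{DL2}, which deals with isolated singularities, a dual-Dirac
element is written down and two Kasparov products are computed. In
\cite{DL}, the general case is reached by induction on the depth,
starting from the duality for closed manifolds. The minimal strata are
removed and the remainder is doubled. Duality is then carried from the
double and the cut locus back to $X$ by a two-out-of-three lemma, for
which the boundary maps on the groupoid side have to be matched with
those on the commutative side. In \cite[Section 11]{DLR}, Debord,
Lescure and F.~Rochon treat a related groupoid built on a manifold with
fibred corners, again by an induction comparing six-term sequences.
Later accounts \cite{DS,Ze} refer to these proofs.

The proof given here has two independent parts. The first is a
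criterion which involves no geometry (Proposition~\ref{criterion}): if
a $K$-homology class $\delta$ of a $C(X)$-algebra $A$ is a
$KK$-equivalence over arbitrarily small open sets, then it defines a
duality between $A$ and $C(X)$. The dual-Dirac element is obtained by
inverting $1\ot\delta$ over a neighborhood of the diagonal. One of the
two duality identities is then a homotopy. The other one usually calls
for a geometric deformation of the flip to the identity. We avoid this
by observing that the remaining product is an idempotent, so that it is
enough to find a left inverse for it, and the flip provides one. The
second part checks the hypothesis for $\delta_X$. The relevant open
sets are tubes, made of a core, where one sees the tangent groupoid of
$\RR^k$, and of a half-open collar, which does not contribute.

Several ingredients come from earlier work. Dual-Dirac elements
supported near the diagonal go back to \cite{Ka}, and were axiomatized
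by H.~Emerson and R.~Meyer \cite{EM}. The description of such an element
as a family of local generators of index one appears in \cite{DL2}. Using
the flip to deduce one identity from the other is the idea of M.~Atiyah's
rotation trick \cite{At}. Lemma~\ref{diagonal} adapts the classical
method of acyclic carriers, and is akin to M.~Dadarlat's fiberwise
criterion for $KK$-equivalence \cite{Da}. A local criterion is also
natural in view of U.~Bunke's description of $E$-theory over a space by
sheaves \cite{Bu}. We use neither of these last two results. The
computation for $\RR^k$ is that of Connes \cite[II.5]{Co}, and the
contraction of a collar is used in \cite{DL} around minimal strata. What
we add is the criterion, with its proof, and its application to
tubes around all strata at once.

From \cite{DL} we take only the construction of the objects which appear
in the statement. The external results that we need are listed in
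Paragraph~\ref{tools} and Section~\ref{strat}.

\section{Basic definitions and a local criterion}

\subsection{Tools from $KK$-theory and groupoids}\label{tools}

All $C^*$-algebras are separable. We regard $KK$ as a category: $yx$
denotes the Kasparov product of $x\in KK(A,B)$ and $y\in KK(B,C)$,
homomorphisms are identified with their classes, and $\ot$ is the
exterior product. An algebra is \emph{$K$-contractible} if it is
$KK$-equivalent to $0$. Groupoids are second countable, locally compact
and Hausdorff, and have a Haar system; $C^*(G)$ is the full
$C^*$-algebra. We use the following standard facts.

\begin{enumerate}[(K1)]
\item An extension of nuclear algebras gives, for each algebra $E$, a
natural six-term exact sequence in $KK(E,\cdot)$ \cite[19.5]{Bl}. A
class is invertible if and only if it induces bijections on
$KK(E,\cdot)$ for all $E$. In particular the inclusion of the ideal is
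invertible when the quotient is $K$-contractible, and the quotient map
is invertible when the ideal is $K$-contractible.

\item If $\RR$ acts on $B$, then $B\rtimes\RR$ is $KK$-equivalent to
$C_0(\RR)\ot B$ \cite{FS}. Hence any crossed product of a
$K$-contractible algebra by $\RR^k$ is $K$-contractible.

\item If $O$ is open in $G^{(0)}$, extension by zero gives a
homomorphism $C^*(G|_O)\to C^*(G)$. If $O$ is also saturated, this is an
isomorphism onto an ideal, with quotient $C^*(G|_{G^{(0)}\setminus O})$
\cite{HS}.

\item The algebra of the pull-back of $G$ by a continuous open
surjection onto $G^{(0)}$ is Morita equivalent to $C^*(G)$ \cite{MRW}.
Morita equivalence preserves nuclearity and implies $KK$-equivalence.
\end{enumerate}

\subsection{A local criterion for $K$-duality}

\begin{definition}
A class $D\in KK(A\ot C,\CC)$ is a \emph{Dirac element}, or a
\emph{Poincar\'e duality} between $A$ and $C$, if there is a class
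$\lambda\in KK(\CC,C\ot A)$ such that
\[
(1_C\ot D)(\lambda\ot 1_C)=1_C
\qquad\text{and}\qquad
(D\ot 1_A)(1_A\ot\lambda)=1_A .
\]
One calls $\lambda$ a \emph{dual-Dirac element}. In Kasparov's notation
the two products are $\lambda\ot_A D$ and $\lambda\ot_C D$.
\end{definition}

Let $X$ be a compact metrizable space. A $C(X)$-algebra is an algebra
$B$ with a unital homomorphism from $C(X)$ to the center of its
multiplier algebra. For $U\subset X$ open, $B_U$ denotes the ideal
$C_0(U)B$. The functor $B\mapsto B_U$ is exact, and
$B_{U\cup V}=B_U+B_V$, $(B_U)_V=B_{U\cap V}$. If $A$ and $B$ are nuclear
$C(X)$-algebras, then $B\ot A$ is a $C(X\times X)$-algebra and
$(B\ot A)_{V\times U}=B_V\ot A_U$.

For the rest of this section we fix a compact set $X\subset\RR^N$, a
nuclear $C(X)$-algebra $A$ and a class $\delta\in KK(A,\CC)$. We write
$\Psi:A\ot C(X)\to A$ for the homomorphism $a\ot f\mapsto fa$.

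\begin{definition}
An open set $U\subset X$ is \emph{good} if the restriction of $\delta$
to $A_U$ is invertible in $KK(A_U,\CC)$.
\end{definition}

\begin{lemma}\label{diagonal}
Assume that the good sets form a basis of the topology of $X$. Then
there are arbitrarily small open neighborhoods $\Omega$ of the diagonal
in $X\times X$ such that, for every nuclear $C(X)$-algebra $B$, the
restriction
\[
\kappa_B\in KK\big((B\ot A)_\Omega,\,B\big)
\]
of $1_B\ot\delta$ is invertible.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. Using Lebesgue numbers, choose
$\varepsilon=\varepsilon_{N+1}>\varepsilon_N>\dots>\varepsilon_0>0$ so
that, for $1\le k\le N+1$, every subset of $X$ of diameter
$\le2\varepsilon_{k-1}$ lies in a good set of diameter
$\le\varepsilon_k$. Cover $X$ by finitely many open sets $V_i$ of
diameter $\le\varepsilon_0$, with no point in more than $N+1$ of them;
the open stars of a fine triangulation of $\RR^N$ provide such a cover.
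For a nonempty set $\sigma$ of indices put
$V_\sigma=\bigcap_{i\in\sigma}V_i$, and let
$\Sigma=\{\sigma\mid V_\sigma\neq\emptyset\}$.

By induction on $|\sigma|$, choose for each $\sigma\in\Sigma$ a good set
$U_\sigma$ of diameter $\le\varepsilon_{|\sigma|}$ which contains
$V_\sigma$ and all the $U_\tau$ with
$\emptyset\neq\tau\subsetneq\sigma$. This is possible because these sets
have diameter $\le\varepsilon_{|\sigma|-1}$ and all contain $V_\sigma$.
Then
\[
\Omega=\bigcup_{\sigma\in\Sigma}V_\sigma\times U_\sigma
\]
is an open neighborhood of the diagonal on which $|x-y|\le\varepsilon$.

List the elements $\sigma_1,\sigma_2,\dots$ of $\Sigma$ by nonincreasing
cardinality, and filter $B$ by the ideals
$B_j=B_{V_{\sigma_1}\cup\dots\cup V_{\sigma_j}}$, with $B_0=0$. Let
$\sigma=\sigma_j$ and $E=B_j/B_{j-1}$, so that $E=E_{V_\sigma}$, and let
$\tau\in\Sigma$. If $\tau\subset\sigma$, then $E_{V_\tau}=E$ and
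$U_\tau\subset U_\sigma$. Otherwise
$E_{V_\tau}=E_{V_{\sigma\cup\tau}}=0$, since $\sigma\cup\tau$ either
comes before $\sigma$ in the list or is not in $\Sigma$. Therefore
\[
(E\ot A)_\Omega=\sum_{\tau\in\Sigma}E_{V_\tau}\ot A_{U_\tau}
=E\ot A_{U_\sigma},
\]
and $\kappa_E$ is invertible because $U_\sigma$ is good.

Finally, the functor $B\mapsto(B\ot A)_\Omega$ is exact, and $\kappa$
maps the resulting six-term sequences to those of the original
extensions. Indeed, $\kappa$ is composed of inclusions, which form a
morphism of extensions, and of the exterior product with the fixed even
class $\delta$. By (K1) and the five lemma, $\kappa_{B_j}$ is invertible
for every $j$, and the last $B_j$ is $B$.
\end{proof}

\begin{proposition}\label{criterion}
Assume that $X$ is a retract of a neighborhood in $\RR^N$, and that the
good sets form a basis of its topology. Then
$D=\delta\Psi\in KK(A\ot C(X),\CC)$ is a Dirac element.
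\end{proposition}

\begin{proof}
Write $C=C(X)$, with unit $\eta:\CC\to C$ and product $m:C\ot C\to C$.
Take a neighborhood of the diagonal as in Lemma~\ref{diagonal}, and let
$\Omega'$ be its image under $(x,y)\mapsto(y,x)$. Applying the lemma to
$B=A$ and exchanging the two factors, we find that
\begin{equation}\label{flip}
\delta\ot1_A\ \text{ restricts to an invertible class on }\
Q=(A\ot A)_{\Omega'} .
\end{equation}
Let $R$ be a retraction onto $X$ of its closed
$\varepsilon$-neighborhood. Apply the lemma again to get
$\Omega\subset\Omega'$ on which $|x-y|\le\varepsilon$. Let $\iota$ be
the inclusion of $P=(C\ot A)_\Omega$ in $C\ot A$, so that
$\kappa_C=(1_C\ot\delta)\iota$ is invertible, and set
\begin{equation}\label{dualdirac}
\beta=\kappa_C^{-1}\eta\in KK(\CC,P),\qquad
\lambda=\iota\beta\in KK(\CC,C\ot A).
\end{equation}
Thus $(1_C\ot\delta)\lambda=\eta$.

\smallskip\noindent\emph{The first identity.}
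The maps $h_t(x,y)=R((1-t)x+ty)$ form a uniformly continuous homotopy
between the two projections $\Omega\to X$. Bounded continuous functions
on $\Omega$ are central multipliers of $P$, so we get a homotopy of
homomorphisms
\[
\mu_t:P\ot C\to C\ot A,\qquad
\mu_t(\xi\ot f)=\iota\big((f\circ h_t)\,\xi\big).
\]
At $t=1$ the function $f$ acts on the factor $A$, that is,
$\mu_1=(1_C\ot\Psi)(\iota\ot1_C)$. At $t=0$ it acts on the factor $C$,
so that $(1_C\ot\delta)\mu_0=m(\kappa_C\ot1_C)$. Hence
\[
(1_C\ot D)(\lambda\ot1_C)=(1_C\ot\delta)\,\mu_1(\beta\ot1_C)
=m(\kappa_C\beta\ot1_C)=m(\eta\ot1_C)=1_C .
\]

\smallskip\noindent\emph{The second identity.}
Let $e=(D\ot1_A)(1_A\ot\lambda)\in KK(A,A)$. The first identity gives
$D(e\ot1_C)=(D\ot D)(1_A\ot\lambda\ot1_C)=D$, and so
\[
e^2=(D\ot1_A)(e\ot\lambda)
=\big(D(e\ot1_C)\ot1_A\big)(1_A\ot\lambda)=e .
\]
It therefore suffices to show that $e$ has a left inverse. The
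homomorphism $\Psi\ot1_A$ sends $A\ot P$ into
$(A\ot A)_\Omega\subset Q$. Composing this map with $1_A\ot\beta$, we
obtain $\theta\in KK(A,Q)$ whose image in $KK(A,A\ot A)$ is
$(\Psi\ot1_A)(1_A\ot\lambda)$. Let $\delta_1,\delta_2\in KK(Q,A)$ be the
restrictions of $\delta\ot1_A$ and $1_A\ot\delta$. Then
\[
\delta_1\theta=e,\qquad
\delta_2\theta=\Psi\big(1_A\ot(1_C\ot\delta)\lambda\big)
=\Psi(1_A\ot\eta)=1_A .
\]
By \eqref{flip}, $\delta_1$ is invertible, and
$\delta_2\delta_1^{-1}e=1_A$. Hence $e=1_A$.
\end{proof}

\section{Stratified pseudomanifolds}\label{strat}

From now on $X$ is a compact stratified pseudomanifold, as in
\cite[Section 2]{DL}. Its strata form a finite set $\fS$, ordered by
$s\le t$ when $s\subset\bar t$. The union $\smX$ of the regular strata
is open and dense, and we write $Y^\circ=Y\cap\smX$ for $Y\subset X$.
Each stratum $s$ has an open neighborhood $\cN_s$, a retraction
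$\pi_s:\cN_s\to s$ and a continuous function
$\rho_s:\cN_s\to[0,+\infty[$ vanishing exactly on $s$. If $s$ is
regular, $\cN_s=s$. \emph{We set $\rho_s=+\infty$ outside $\cN_s$.}
These control data have the following standard properties \cite{Ma,Ve}.

\begin{enumerate}[(S1)]
\item $\cN_s$ meets only the strata $t\ge s$, and it meets $\cN_t$ only
if $s$ and $t$ are comparable. If $u<s$, then $\rho_u\circ\pi_s=\rho_u$
on $\cN_s$, and $\pi_u\circ\pi_s=\pi_u$ on $\cN_u\cap\cN_s$.

\item The map $(\pi_s,\rho_s):\cN_s\to s\times[0,+\infty[$ is proper.
The map $\pi_s$ is a submersion on each stratum and a locally trivial
fibration of stratified spaces. In particular $\smX$ is dense in each
of its fibers.

\item There is a continuous action $(c,z)\mapsto c\cdot z$ of the
multiplicative monoid $[0,+\infty[$ on $\cN_s$, with
$\pi_s(c\cdot z)=\pi_s(z)$ and $\rho_s(c\cdot z)=c\,\rho_s(z)$. For
$c>0$, these \emph{dilations} preserve every stratum and every function
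$\rho_u$ with $u\neq s$.
\end{enumerate}

Property (S3) expresses that the tube of a singular stratum is an open
mapping cone, a normalization also made in \cite[Section 2.3]{DL}. The
value $+\infty$ is harmless in (S1): by the usual compatibility
relations and properness, $\cN_u\cap\cN_s$ is open and closed in each
fiber of $\pi_s$, and these fibers are connected by (S3).

For $V$ open in $s$ and $r>0$, we consider the open \emph{tube}
\[
T_s(V,r)=\{z\in\cN_s\mid \pi_s(z)\in V,\ \rho_s(z)<r\}.
\]
A \emph{ball} of $s$ is an open subset diffeomorphic to some $\RR^k$.

\begin{lemma}\label{topology}
Let $v\in s$ and $c\in[0,+\infty[$.
\begin{enumerate}[\rm(1)]
\item Every neighborhood of $\{\pi_s=v,\ \rho_s\le c\}$ contains
$T_s(V,r)$ for all small enough balls $V\ni v$ and some $r>c$.
\item The set $\{\rho_s\le c\}\cup\bar s$ is closed in $X$.
\item $X$ embeds in some $\RR^N$ as a retract of a neighborhood.
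\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from properness.

(2) Let $z_n\to z$ with $\rho_s(z_n)\le c$. We may assume that
$\pi_s(z_n)\to w\in\bar s$. If $w\in s$, then $\rho_s(z)\le c$ by
properness. Otherwise $w$ lies in a stratum $u<s$. Then
$(\pi_u,\rho_u)(z_n)\to(w,0)$ by (S1), so $z=w$ by (1).

(3) When $V$ is a ball, the dilations deform $T_s(V,r)$ onto $V$. By (1)
with $c=0$, the space $X$ is thus locally contractible. It is a
countable union of compact subsets of manifolds of bounded dimension, so
it is finite dimensional and embeds in some $\RR^N$
\cite[Chapters III and V]{HW}. A locally contractible compact subset of
$\RR^N$ is a retract of a neighborhood \cite[Theorem A.7]{Ha}.
\end{proof}

\section{The tangent space and its standard projection}

\subsection{The groupoids}

Number the strata $s_1,\dots,s_\ell$ so that $s_i<s_j$ implies $i<j$,
and set
\[
O_s=\{\rho_s<1\},\qquad F_s=O_s\setminus\bigcup_{u<s}O_u .
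\]
By (S1), the $F_s$ form a partition of $X$, each
$F_{s_1}\cup\dots\cup F_{s_j}=O_{s_1}\cup\dots\cup O_{s_j}$ is open, and
$F_s=O_s\cap\pi_s^{-1}(s\cap F_s)$. By (S2), $\pi_s:O_s^\circ\to s$ is a
surjective submersion, so we can form the pull-back
${}^*\pi_s^*(Ts)$ of the tangent bundle of $s$, seen as a groupoid. The
\emph{$\fS$-tangent space} and the \emph{tangent groupoid} of $X$ are
\[
\TS X=\bigsqcup_{s\in\fS}{}^*\pi_s^*(Ts)|_{F_s^\circ},\qquad
\cG^t_X=\TS X\times\{0\}\ \sqcup\ \smX\times\smX\times\,]0,1],
\]
with unit spaces $\smX$ and $\smX\times[0,1]$. The pieces are glued into
Lie groupoids in \cite[Section 3]{DL}. The details of the gluing play no
role here. We only use that, by construction, $\cG^t_X$ has the product
topology over $]0,1]$, and that as topological groupoids
\begin{equation}\label{pieces}
\cG^t_X|_{F_s^\circ\times[0,1]}
={}^*(\pi_s\times\id)^*(\cG^t_s)|_{F_s^\circ\times[0,1]},
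\end{equation}
where $\cG^t_s=Ts\times\{0\}\sqcup s\times s\times\,]0,1]$ is Connes'
tangent groupoid of the manifold $s$.

The orbits of $\TS X$ are the sets $O_s^\circ\cap\pi_s^{-1}(v)$, for
$v\in s\cap F_s$. We write $\TS Y=\TS X|_{Y^\circ}$. If
$M\subset s\cap F_s$ is locally closed, then \eqref{pieces}, (K4) and
the Fourier transform give a Morita equivalence
\begin{equation}\label{morita}
C^*\big(\TS(O_s\cap\pi_s^{-1}(M))\big)\ \sim\ C_0(T^*s|_M).
\end{equation}
Taking $M=s\cap F_s$ and using (K3), we see that $C^*(\TS X)$ has a
finite filtration with nuclear subquotients, hence is nuclear.

Let $e_0:C^*(\cG^t_X)\to C^*(\TS X)$ and
$e_1:C^*(\cG^t_X)\to\cK(L^2(\smX))$ be the evaluations at $0$ and $1$.
The kernel $C_0(]0,1])\ot\cK(L^2(\smX))$ of $e_0$ is contractible, so
$e_0$ is invertible by (K1). Identifying the compact operators with
$\CC$ in $KK$, one sets
\[
\delta_X=e_1e_0^{-1}\in KK(C^*(\TS X),\CC).
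\]

\subsection{The standard projection}

A \emph{standard projection} is a continuous map $q:X\to X$ which is
homotopic to the identity and constant on each orbit of $\TS X$. It
makes $C^*(\TS X)$ a $C(X)$-algebra, $f\in C(X)$ acting by
multiplication by $f\circ q$. The ideal attached to an open set $U$ is
then $C^*(\TS q^{-1}(U))$. We write
$\Psi_q:C^*(\TS X)\ot C(X)\to C^*(\TS X)$ for the action.

We use the projection built in \cite{DL}, with a specific cut-off. Let
$\chi(\rho)=\min(1,\max(0,\rho-1))$, and put
\[
p_s(z)=\begin{cases}\chi(\rho_s(z))\cdot z&\text{if }z\in\cN_s,\\
z&\text{otherwise,}\end{cases}
\qquad\qquad p=p_{s_1}\circ\dots\circ p_{s_\ell},
\]
where the dot is the dilation of $\cN_s$. By (S1), $p_{s_j}$ preserves
$\pi_{s_i}$ and $\rho_{s_i}$ for $i<j$. The map $p_s$ is continuous on
$\cN_s$, and is the identity outside the closed set
$\{\rho_s\le2\}\cup\bar s$. It is also continuous at the points of a
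stratum $u<s$, since it preserves the tubes $T_u(V,r)$. The same holds
for the homotopy obtained by deforming $\chi$ linearly to $1$. So $p$ is
continuous and homotopic to the identity.

To describe its fibers, we set
\[
s'=\{v\in s\mid\rho_u(v)>1\text{ for all }u<s\},\qquad
K_v=\{\pi_s=v,\ \rho_s\le1\}\quad(v\in s').
\]
The set $s'$ is open in $s$ by Lemma~\ref{topology}(2).

\begin{lemma}\label{projection}
\begin{enumerate}[\rm(1)]
\item The map $p$ is a surjective standard projection. Its fibers are
the sets $K_v$, for $s\in\fS$ and $v\in s'$.
\item For any standard projection $q$, one has $\Psi_q=\Psi_p$ in $KK$.
\item If $V$ is open in $s'$ and $r>1$, then $T_s(V,r)=p^{-1}(U)$ for an
open set $U\subset X$. The sets $U$ obtained from balls $V$ form a basis
of the topology of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s=s_i$. The maps $p_{s_j}$ with $j>i$ preserve $\pi_s$ and
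$\rho_s$, and $p_s=\pi_s$ on $\{\rho_s\le1\}$. Hence
\[
p=p_{s_1}\circ\dots\circ p_{s_{i-1}}\circ\pi_s
\quad\text{on }\{\rho_s\le1\},
\]
so $p$ is constant on the orbits and on the sets $K_v$. The function
$\rho\chi(\rho)$ is a bijection from $]1,+\infty[$ to $]0,+\infty[$.
Thus, for $j<i$, the map $p_{s_j}$ sends $s\cap\{\rho_{s_j}>1\}$
bijectively onto $s$, while preserving
$\rho_{s_1},\dots,\rho_{s_{j-1}}$. It follows that $p$ sends $s'$
bijectively onto $s$. Finally, every $z\in X$ lies in some $K_v$: take
the first stratum $s$ such that $\rho_s(z)\le1$, and $v=\pi_s(z)$.

(2) By (S2) and (S3), $K_v$ is the closure of the orbit
$O_s^\circ\cap\pi_s^{-1}(v)$. So $q$ is constant on the fibers of $p$.
As $X$ is compact, $p$ is a quotient map, and $q=h\circ p$ with $h$
continuous. Then $h\simeq h\circ p=q\simeq\id$ and
$\Psi_q=\Psi_p(1\ot h^*)$.

(3) Suppose that $K_w$, with $w\in t'$, meets $T_s(V,r)$. Then $t$ and
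$s$ are comparable, and $t<s$ is impossible because $\rho_t>1$ on
$T_s(V,r)$ in that case. If $t=s$, then $K_w\subset T_s(V,r)$ since
$r>1$. If $t>s$, the same inclusion holds since $\pi_s$ and $\rho_s$ are
constant on $K_w$. So the open set $T_s(V,r)$ is a union of fibers of
the quotient map $p$, and its image $U$ is open. The last assertion
follows from (1) and Lemma~\ref{topology}(1) with $c=1$.
\end{proof}

\section{Poincar\'e duality for stratified pseudomanifolds}

The class considered in \cite{DL} is
\[
D_X=\delta_X\Psi_q\in KK(C^*(\TS X)\ot C(X),\CC),
\]
where $q$ is a standard projection. By Lemma~\ref{projection}(2), it
does not depend on $q$. We can now prove the main theorem of that paper.

\begin{theorem}[Debord--Lescure]\label{main}
For every compact stratified pseudomanifold $X$, the class $D_X$ is a
Poincar\'e duality between $C^*(\TS X)$ and $C(X)$.
\end{theorem}

\begin{proof}
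We take $q=p$ and apply Proposition~\ref{criterion} to $A=C^*(\TS X)$
and $\delta=\delta_X$. By Lemmas~\ref{topology}(3) and
\ref{projection}(3), it is enough to show that $\delta_X$ restricts to
an invertible class on $C^*(\TS W)$, where
\[
W=T_s(V,r),\qquad V\simeq\RR^k\text{ is a ball of }s',\qquad r>1 .
\]
We treat first the core $Y=T_s(V,1)$, then the collar $W\setminus Y$.

\medskip\noindent\textbf{First part of the proof: the core.}
Let $H=\cG^t_X|_{Y^\circ\times[0,1]}$, with evaluations
\[
e_0^Y:C^*(H)\to C^*(\TS Y),\qquad
e_1^Y:C^*(H)\to\cK(L^2(Y^\circ)).
\]
Like $e_0$, the class $e_0^Y$ is invertible. Extension by zero commutes
with the evaluations, so the restriction of $\delta_X$ to $C^*(\TS Y)$
is $e_1^Y(e_0^Y)^{-1}$ followed by the $KK$-equivalence
$\cK(L^2(Y^\circ))\subset\cK(L^2(\smX))$. By (K1), it is invertible
provided that $\ker e_1^Y$ is $K$-contractible.

Since $Y\subset F_s$, equation \eqref{pieces} shows that $H$ is the
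pull-back of $\cG^t_V$ by the open surjection $\pi_s\times\id$. The
tangent groupoid of $\RR^k$ is the groupoid of the action of $\RR^k$ on
$\RR^k\times[0,1]$ in which $\xi$ sends $(x,\hbar)$ to
$(x+\hbar\xi,\hbar)$. By (K3) and (K4), $\ker e_1^Y$ is thus Morita
equivalent to
\[
C_0(\RR^k\times[0,1[)\rtimes\RR^k ,
\]
which is $K$-contractible by (K2).

\medskip\noindent\textbf{Second part of the proof: the collar.}
It remains to see that the inclusion $C^*(\TS Y)\subset C^*(\TS W)$ is a
$KK$-equivalence. Let $s=s_i$, and consider the open sets
$W_j=W\cap(F_{s_1}\cup\dots\cup F_{s_j})$, whose regular parts are
saturated. We have $W_\ell=W$, and $W_i=Y$ because $V\subset s'$. By
(K1) and (K3), it suffices to show that $C^*(\TS(W\cap F_t))$ is
$K$-contractible for $t=s_j$ with $j>i$.

The set $W\cap F_t$ is empty unless $t>s$. In that case (S1) gives
$W\cap F_t=O_t\cap\pi_t^{-1}(M)$, where
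\[
M=\{v\in t\mid \pi_s(v)\in V,\ \ 1\le\rho_s(v)<r,\ \
\rho_u(v)\ge1\text{ for }u<t,\ u\neq s\}.
\]
Let $Z=M\cap\{\rho_s=1\}$. By (S3), the dilations of $\cN_s$ give a
homeomorphism $Z\times[1,r[\ \to M$. A vector bundle over
$Z\times[1,r[$ is isomorphic to a pull-back from $Z$. So, by
\eqref{morita}, $C^*(\TS(W\cap F_t))$ is Morita equivalent to
\[
C_0(T^*t|_M)\simeq C_0(T^*t|_Z)\ot C_0([1,r[),
\]
which is contractible. This ends the proof.
\end{proof}

\begin{remark}
The proof also describes the dual-Dirac element of $X$. By
\eqref{dualdirac}, it is the image of the unique class in
$K_0\big((C(X)\ot C^*(\TS X))_\Omega\big)$ which $1\ot\delta_X$ sends to
$[1]\in K^0(X)$. The neighborhood $\Omega$ of the diagonal can be taken
arbitrarily small.
\end{remark}

\begin{remark}
When $X$ is a closed manifold, $p$ is the identity and the collars are
empty. Proposition~\ref{criterion} and the first part of the proof then
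give the duality between $C_0(T^*X)$ and $C(X)$, which was not assumed
anywhere above.
\end{remark}

\end{document}
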